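\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bH}{\mathbf H}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sep}{Sep}

\title{The exact codegree threshold for squares of tight Hamilton cycles in $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square of a tight Hamilton cycle in a $3$-uniform hypergraph is a cyclic order of the vertices in which any four consecutive vertices span a tetrahedron. We prove that, for all sufficiently large $n$, minimum codegree $\lfloor 3n/4\rfloor$ forces such a cycle, and that this bound is best possible for every such $n$. This confirms, in an exact form, a conjecture of Lang and Sanhueza-Matamala and of Bandyopadhyay, Lo and Mycroft. The best bound in the literature was $(7/9+o(1))n$. An inequality for two-coloured vertex links, together with rooted sampling, leaves three extremal configurations. Near each of them, an exact count of missing triples gives two disjoint paths between the two components formed by the tetrahedra.
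\end{abstract}

\section{Introduction}

A $3$-graph $H$ consists of a vertex set $V(H)$ and a set $E(H)$ of triples of vertices. The \emph{link} of a vertex $x$ is the graph of pairs $yz$ with $xyz\in E(H)$. We write $K_t$ for the complete $3$-graph on $t$ vertices and call $K_4$ a \emph{tetrahedron}. A \emph{squared walk} is a sequence of at least three vertices in which any three consecutive vertices form an edge and any four consecutive vertices form a tetrahedron. It is a \emph{squared path} if its vertices are distinct. A \emph{squared Hamilton cycle}, or square of a tight Hamilton cycle, is a cyclic order of $V(H)$ with the same property.

Let $\delta_2(H)$ be the least number of edges through a pair of vertices. P\'osa conjectured that an $n$-vertex graph of minimum degree at least $2n/3$ contains the square of a Hamilton cycle, and Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved this for large $n$. For tight Hamilton cycles in large $3$-graphs, R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06,RRS11} showed that the codegree threshold is $\lfloor n/2\rfloor$.

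For squared Hamilton cycles, Bedenknecht and Reiher~\cite{BR} proved that $\delta_2(H)\ge(4/5+o(1))n$ suffices. Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS} extended their theorem to all powers and uniformities. Bandyopadhyay, Lo and Mycroft~\cite{BLM} lowered the constant to $7/9$ by a closer study of connectivity. A construction of Pikhurko~\cite{Pik} shows that it cannot be smaller than $3/4$. Lang and Sanhueza-Matamala~\cite{LS} and Bandyopadhyay, Lo and Mycroft~\cite[Conjecture~1.2]{BLM} conjectured that $(3/4+o(1))n$ suffices. For perfect packings of tetrahedra, Lo and Markstr\"om~\cite{LM} obtained the constant $3/4$, and Keevash and Mycroft~\cite{KM} determined the exact threshold. Here we determine the exact threshold for squared Hamilton cycles.

Our proof adapts the plan that Liu~\cite{Liu} used for exact local spectral thresholds. In that plan, tight components are compared through the vertex links, stability and rooted sampling leave a short list of barriers, and two disjoint crossings between components complete the cycle. We also use the normalization of fractional covers from~\cite{AFHRRS,Liu} and the absorbing method of~\cite{RRS06}. The spectral estimates of~\cite{Liu} are replaced by an inequality for two-coloured links, Lemma~\ref{lem:link}.

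\begin{theorem}\label{thm:main}
For every sufficiently large integer $n$, an $n$-vertex $3$-graph $H$ with $\delta_2(H)\ge\lfloor3n/4\rfloor$ contains a squared Hamilton cycle.
\end{theorem}

The bound is best possible, by the following modification of Pikhurko's construction.

\begin{proposition}\label{prop:sharp}
For every $n\ge17$, there is an $n$-vertex $3$-graph $H$ with $\delta_2(H)\ge\lfloor3n/4\rfloor-1$ and no squared Hamilton cycle.
\end{proposition}

\begin{proof}
Put $m=\lceil n/4\rceil-1\ge4$. Take a vertex $h$, a set $A_0$ of size $m$, and three copies $A_1,A_2,A_3$ of $\mathbb Z_{m+1}$. The nonedges are the triples inside $A_0$, the triples of type $A_0A_iA_i$ with $i\ge1$, and the triples of type $A_1A_2A_3$ with nonzero sum. Delete $4m+4-n\le3$ vertices from $Y=A_1\cup A_2\cup A_3$. Each pair lies in at most $m$ nonedges, so $\delta_2(H)\ge n-2-m=\lfloor3n/4\rfloor-1$.

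No two edges of type $A_1A_2A_3$ share a pair. Hence a tetrahedron inside $Y$ meets at most two parts. A tetrahedron of $H-h$ meeting $A_0$ has at most one vertex in each other part. Tetrahedra of these two kinds therefore share no face.

A squared Hamilton cycle would thus leave a spanning squared path of $H-h$ in which every tetrahedron meets $A_0$. In this path, a run of vertices of $Y$ has length at most three. If a run of length three is followed by another run, at least two vertices of $A_0$ lie between them, since otherwise two edges of type $A_1A_2A_3$ would share a pair. So every run but the last is at most twice as long as the block of $A_0$ after it. This gives $3m\le|Y|\le2m+3$, a contradiction.
\end{proof}

\begin{remark}
The three barriers of Theorem~\ref{thm:tri} all occur. For the first two, divide the vertices equally among the elements of $\mathbb Z_2^2$ or $\mathbb Z_4$, and omit the triples with sum zero. For the third, take a normalized Hadamard matrix of order $2m+2$. Its columns and its nonconstant rows are the vertices, and the nonedges consist of a row and two columns that agree in that row. This $3$-graph has $4m+3$ vertices and at most $m$ nonedges through each pair. None of its tetrahedra contains exactly three columns.
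\end{remark}

Section~\ref{sec:tools} gives a connecting lemma and sets up rooted sampling. Section~\ref{sec:stability} reduces the disconnected case to the three barriers. Section~\ref{sec:absorb} builds the cycle from absorbers and crossings, and Section~\ref{sec:barriers} finds the crossings and completes the proof.

Besides standard tools, we use two bounds for cliques. The Tur\'an density of $K_4$ is at most $(3+\sqrt{17})/12<0.6$, by Chung and Lu~\cite{CL}. The codegree Tur\'an density of $K_5$ is at most $0.74$, by a flag algebra computation of Balogh, Clemen and Lidick\'y~\cite{BCL}.

\section{Connections and rooted sampling}\label{sec:tools}

Suppose that Theorem~\ref{thm:main} fails, and fix a sequence of counterexamples $H=H_n$ with $n\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. For distinct $x,y$, let $M(xy)$ be the set of $z\notin\{x,y\}$ with $xyz\notin E(H)$. With $\mu=\lceil n/4\rceil-2$, we have
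\begin{equation}\label{eq:mu}
|M(xy)|\le\mu,\qquad n\ge4\mu+5.
\end{equation}
For an edge $e$, let $K(e)$ be the set of vertices that complete $e$ to a tetrahedron. Then $|K(e)|\ge n-3-3\mu\ge n/4$. The \emph{components} of a $3$-graph are the classes of the finest partition of its edges that keeps the faces of each tetrahedron together.

Draw an \emph{arc} from $(a,b,c)$ to $(b,c,d)$ whenever $abcd$ is a tetrahedron. Every ordered edge $e$ has indegree and outdegree $|K(e)|$. Suppose the ordered edges are partitioned into \emph{classes}. We say that $e$ is \emph{attached forward} to a class $\cC$ if $ef$ is a squared walk for at least $2^{-12}n^3$ members $f$ of $\cC$. Backward attachment is defined using $fe$. An ordered edge is \emph{good} if it is attached to its own class in both directions.

\begin{lemma}\label{lem:connect}
Along a subsequence, there are constants $\ell,\xi>0$ and a partition into at most $64$ classes, each of size $\Omega(n^3)$, with the following properties.
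\begin{enumerate}[label=\textup{(\roman*)}]
\item Only $o(n^4)$ arcs join different classes.
\item Every ordered edge is attached to some class in each direction, and all but $o(n^3)$ ordered edges are good.
\item Let $e,f$ be disjoint, with $e$ attached forward and $f$ attached backward to the same class. For some $j\le\ell$, at least $\xi n^j$ squared paths from $e$ to $f$ have $j$ further vertices.
\end{enumerate}
These properties persist when $o(n^3)$ ordered edges change class.
\end{lemma}

\begin{proof}
Consider any partition into classes of size $\Omega(n^3)$ satisfying (i). Start at a uniform member of a class and follow three random arcs. Each arc is used with probability $O(n^{-4})$, so the walk stays in the class with probability $1-o(1)$. It ends at any given ordered edge with probability at most $(4/n)^3$. Thus each class has at least $(1/64-o(1))n^3$ members, and there are at most $64$ classes. The same observations, applied in both directions, give (ii).

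Choose the subsequence and the partition with as many classes as possible. Then there is $\delta>0$ such that every division of a class into two sets of size at least $2^{-13}n^3$ has at least $5\delta n^4$ arcs between them. Otherwise we could split a class along a further subsequence. Since indegrees equal outdegrees, at least $2\delta n^4$ of these arcs go in each direction.

For (iii), let $\cC$ be the class and let $S_0$ consist of the $g\in\cC$ for which $eg$ is a squared walk. Obtain $S_{i+1}$ from $S_i$ by adding all members of $\cC$ that receive at least $\delta n$ arcs from $S_i$. Each step adds at least $\delta n^3$ members until $|\cC\setminus S_i|<2^{-13}n^3$. By induction and the pigeonhole principle, each $g\in S_i$ is reached from $e$ by $\Omega(n^{j})$ squared walks with $j$ further vertices, for some $j\le i$. At least $2^{-13}n^3$ members $g$ of the final set make $gf$ a squared walk. This gives $\Omega(n^j)$ walks from $e$ to $f$ with $j$ further vertices, for some bounded $j$. Only $O(n^{j-1})$ of them repeat a vertex. Moving $o(n^3)$ ordered edges affects none of these arguments.
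\end{proof}

We use rooted sampling in its limiting form; see Austin~\cite{Aus} for background. Label each ordered edge by its class and by whether it is good. We shall add finitely many further labels later. Fix a bounded number of \emph{roots} in each $H_n$, possibly none, and sample an infinite sequence of independent uniform vertices. Along a subsequence, the induced labelled $3$-graph converges in distribution to a random $3$-graph $\bH$, whose vertices are the roots and the elements of $\mathbb N$. We call the latter \emph{generic}. The law of $\bH$ is invariant under permutations of $\mathbb N$.

A set $S\subseteq\mathbb N$ is \emph{defined from} a finite tuple $t$ if it is given by a rule that involves $t$ and the roots but does not depend on the numbering of the other vertices. By de Finetti's theorem, its indicators outside $t$ are conditionally independent and identically distributed. We use only countably many rules, so the following statements hold almost surely for all tuples at once.
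\begin{enumerate}[label=(S\arabic*)]
\item The set $S$ has a natural density, denoted by $|S|$. Averages over generic vertices, written as integrals, are conditional expectations and may be taken in any order.
\item If $|S|=0$, then $S$ has no vertex outside $t$. In particular, given a generic $v\notin t$ and finitely many properties of $(t,v)$, a positive density of vertices $v'$ share these properties. We call them \emph{twins} of $v$ over $t$.
\item The density of any labelled configuration extending the roots is the limit of its density in $H_n$. By Hoeffding's inequality, the densities in $\{1,\dots,m\}$ of sets defined by a fixed rule converge uniformly over tuples from $\{1,\dots,m\}$.
\end{enumerate}
By (S2), an inclusion that holds up to density zero holds at every generic vertex not used to define its two sides. Inclusions and equalities of sets in $\bH$ are meant in this sense. Repeated generic vertices in a finite configuration can be replaced, one at a time, by twins. Every pair in $\bH$ has $|M(xy)|\le1/4$, and every edge has $|K(e)|\ge1/4$. To prove a statement about all tuples of $H$ for large $n$, we take a sequence of counterexamples as roots.

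By Lemma~\ref{lem:connect}, two generic ordered edges have the same class precisely when a squared walk of generic vertices joins them. In particular, the unrooted limit has finitely many components, and they are determined by the labels.

\begin{lemma}\label{lem:K5}
If a component of a $3$-graph contains $K_5$, then any two orderings of any two of its edges are joined by a squared walk.
\end{lemma}

\begin{proof}
If two ordered tetrahedra differ in one position, their concatenation is a squared walk. Such replacements move every ordered tetrahedron of the component into the copy of $K_5$. There, three replacements through the spare vertex exchange any two positions.
\end{proof}

\section{Squared Hamilton cycles: stability}\label{sec:stability}

In this section $\bH$ is the unrooted limit, and it has at least two components. Colour each component red or blue, using both colours. Thus every tetrahedron is monochromatic.

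\subsection{Coloured links}

Let $R(xy)$ and $B(xy)$ be the sets of vertices that complete $xy$ to a red or blue edge, with densities $r(xy)$ and $b(xy)$. We use the following rule, and its analogue with the colours exchanged, throughout:
\begin{equation}\label{eq:rule}
z\in R(xy)\quad\Longrightarrow\quad B(xy)\subseteq M(xz)\cup M(yz).
\end{equation}
A pair is \emph{mixed} if it lies in edges of both colours, and is otherwise \emph{pure red} or \emph{pure blue}. Since $r+b\ge3/4$, a mixed pair satisfies
\begin{equation}\label{eq:mixed}
1/4\le r,b\le1/2,\qquad rb\ge1/8,
\end{equation}
with $rb=1/8$ only if $\{r,b\}=\{1/4,1/2\}$. If $b(xy)=1/2$, the two sets on the right of~\eqref{eq:rule} partition $B(xy)$.

When working in the link of a fixed vertex $x$, we give $yz$ the colour of $xyz$ and abbreviate $R(xy)$ to $R(y)$, and likewise for $B,M,r,b$. Let $U$, $W$ and $P$ be the sets of $y$ for which $xy$ is pure red, pure blue and mixed, respectively. For a link edge $yz$, let $T(yz)$ be the set of vertices that complete it to a link triangle with both colours. Then $T(yz)\subseteq M(yz)$, so $|T(yz)|\le1/4$.

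\begin{lemma}\label{lem:alt}
No link contains a closed walk whose edges alternate in colour.
\end{lemma}

\begin{proof}
Take a shortest such walk $y_1\dots y_{2L}$, in the link of $x$, with $y_1y_2$ red. Then $L\ge2$, and we may assume that its vertices are distinct. For any other vertex $v$, let $c(v)$ count the $4L$ sets $M(y_i)$, $T(y_iy_{i+1})$ that contain $v$.

Suppose $v$ forms monochromatic triangles with both a red and a blue edge of the walk. These edges are not consecutive, and $v$ closes the segment between them to a shorter alternating walk. Hence, for one of the colours, each of the $L$ disjoint edges $yz$ of that colour has $v\in M(y)\cup M(z)\cup T(yz)$. Thus $c(v)\ge L$. The average of $c$ is at most $L$, so
\begin{equation}\label{eq:wheel}
c(v)=L,\qquad M(y_iy_{i+1})=T(y_iy_{i+1}),\qquad |M(y_iy_{i+1})|=1/4.
\end{equation}

Let $v$ be a twin of $y_2$ over $x$ and the other $y_i$. Since $vy_1$ is red and $vy_3$ is blue, $v$ lies in each of
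\[
M(y_2)\cup T(y_1y_2)\cup T(y_2y_3),\qquad M(y_4)\cup T(y_3y_4),\qquad M(y_{2L})\cup T(y_{2L}y_1).
\]
A chord $y_2y_j$ with $j$ odd and $5\le j<2L$ would give a shorter alternating walk. So $v\in M(y_j)$ for these $L-2$ values of $j$. If $L\ge3$, we obtain $c(v)\ge L+1$. Therefore $L=2$ and $v\in M(y_4)$. By~\eqref{eq:wheel}, $vy_3y_4$ and $vy_4y_1$ are edges. The same holds for $y_2$ in place of $v$, and by symmetry
\begin{equation}\label{eq:C4}
xy_1y_3,\ xy_2y_4\notin E(\bH),\qquad y_1y_2y_3y_4\text{ is a tetrahedron}.
\end{equation}
Statements~\eqref{eq:wheel} and~\eqref{eq:C4} hold for every alternating four-cycle in every link.

Now let $x'$ be a twin of $x$ over $y_1,\dots,y_4$. It lies in no $M(y_iy_{i+1})$, so exactly two of the triples $xx'y_i$ are edges. We show that, up to symmetry,
\begin{equation}\label{eq:goal}
M(y_1y_2)\subseteq M(xx'),\qquad y_4\in M(xx').
\end{equation}

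Suppose first that the two indices are consecutive, say $1$ and $2$. Then $xx'y_1y_2$ is a red tetrahedron. If $v\in M(y_1y_2)$, then~\eqref{eq:wheel} gives $i\in\{1,2\}$ with $xy_iv$ blue. Applied at $x'$, it shows that $x'y_iv$ is an edge. Hence $v\in M(xx')$.

Otherwise we may take the indices to be $1$ and $3$. If $xx'y_1$ and $xx'y_3$ have different colours, then $x'$ can replace $y_2$ or $y_4$ in the cycle at $x$. Then~\eqref{eq:C4} at $x$ makes $x'y_1y_3$ an edge, contrary to~\eqref{eq:C4} at $x'$. By symmetry, both triples are therefore red. Suppose $v\in M(y_1y_2)\setminus M(xx')$. By~\eqref{eq:wheel}, $xx'y_1v$ is a red tetrahedron. In the link of $x$, the vertex $v$ thus lies in $T(y_1y_2)$ and in $M(y_4)\cup T(y_4y_1)$. As $c(v)=2$, it forms a blue triangle with $y_2y_3$. The same holds in the link of $x'$. Then $xx'y_3v$ is a tetrahedron with both colours, which is impossible.

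This proves~\eqref{eq:goal}. The set $M(xx')\setminus M(y_1y_2)$ now has density zero and is defined from $x,x',y_1,y_2$. It contains $y_4$ by~\eqref{eq:C4}, contrary to (S2).
\end{proof}

\begin{lemma}\label{lem:peel}
Let $S$ be a nonempty set defined from $x$. Suppose $|B(y)\cap S|\ge\beta>0$ for all $y\in S$. Then the vertices of $S$ with no red neighbour in $S$ have density at least $\beta$.
\end{lemma}

\begin{proof}
Put $S_m=S\cap\{1,\dots,m\}$, and let $L_m$ consist of its vertices with no red neighbour in $S_m$. If $S_m\setminus L_m$ is nonempty, each of its vertices has a red neighbour inside it. By Lemma~\ref{lem:alt}, one of them has no blue neighbour inside it. In every case, some vertex of $S_m$ has all its blue neighbours in $S_m$ inside $L_m$. By (S3), $|L_m|\ge(\beta-o(1))m$, and every $y\in L_m$ has $|R(y)\cap S|=o(1)$. So for each $\varepsilon>0$, the vertices $y\in S$ with $|R(y)\cap S|\le\varepsilon$ have density at least $\beta$. Let $\varepsilon\to0$.
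\end{proof}

\subsection{An inequality for links}

Let $O(x)$ be the density of ordered triples $(y,z,w)$ such that, in the link of $x$, the pair $yz$ is red, $yw$ is blue, and $zw$ is a nonedge. If $z\in R(xy)$ and $w\in B(xy)$, then $xzw$ or $yzw$ is a nonedge. Averaging gives
\begin{equation}\label{eq:global}
\iint r(xy)\,b(xy)\,dx\,dy\le2\int O(x)\,dx.
\end{equation}
The next lemma gives the reverse inequality in a single link.

\begin{lemma}\label{lem:link}
Suppose $W=\varnothing$ and $P\ne\varnothing$ in the link of $x$. Then $2O(x)\le\int_Pr(y)b(y)\,dy$. If equality holds, then $|P|=1/2$, every $y\in P$ has $\{r(y),b(y)\}=\{1/4,1/2\}$, and every set $M(v)$ has density $1/4$ and lies in the part $U$ or $P$ not containing $v$.
\end{lemma}

\begin{proof}
Put $p=|P|$, $\rho=|U|=1-p$, $s=p-1/2$ and $s_+=\max\{s,0\}$. By~\eqref{eq:mixed}, it suffices for the inequality to show $O(x)\le p/16$. For $u\in U$ and $y,z\in P$, define
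\[
t(u)=|M(u)\cap P|,\qquad A_y=M(y)\cap U,\qquad a_y=\tfrac14-|A_y|,\qquad J(y,z)=|A_z\setminus A_y|.
\]
Then $|M(y)\cap P|\le a_y$ and $\int_Pa_y\,dy=p/4-\int_Ut$. The triples counted by $O(x)$ have $y,w\in P$. Those with $z\in U$ have density $\int_Ut(p-t)-D$, where $D$ is the integral of $J$ over the ordered pairs in $P$ that are not blue edges.

Consider a counted triple with $z\in P$. Put
\[
k=k(z,w)=|R(z)\cap B(w)|,\qquad q=J(z,w)+s_+,\qquad \lambda=|R(y)\cap B(w)|.
\]
The set $T(yz)$ contains the disjoint sets $R(z)\cap B(y)$ and $B(z)\setminus M(y)$. Since $b(z)\ge1/4$, we get $|R(z)\cap B(y)|\le|B(z)\cap M(y)|$. Dividing $R(z)\cap B(w)$ among $R(y)$, $B(y)$ and $M(y)$ now gives $k\le\lambda+a_y$. The set $T(yw)$ contains the disjoint sets $U\setminus(A_y\cup A_w)$ and $R(y)\cap B(w)$, so $\lambda+a_y\le J(y,w)+s$. As $J(y,w)\le J(y,z)+J(z,w)$, we obtain
\begin{equation}\label{eq:chain}
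k\le\lambda+a_y\le q+J(y,z).
\end{equation}
Let $\varphi(y,z)=J(y,z)/a_y$ if $J(y,z)<a_y$, and let $\varphi(y,z)=1$ otherwise. By~\eqref{eq:chain},
\begin{equation}\label{eq:charge}
1\le q/k+\varphi(y,z).
\end{equation}

The number $\gamma=a_y-J(y,z)=1/4-|A_y\cup A_z|$ is symmetric in $y,z$. We claim that
\begin{equation}\label{eq:pair}
a_z\varphi(y,z)+a_y\varphi(z,y)\le a_y+a_z-2\gamma=J(y,z)+J(z,y).
\end{equation}
This is clear if $\gamma\le0$. If $\gamma>0$, the left side is $a_y+a_z-\gamma(a_z/a_y+a_y/a_z)$. The inequality follows, with equality only when $a_y=a_z$.

Integrate~\eqref{eq:charge} over the counted triples with $z\in P$. The first term gives the integral of $q$ over the ordered nonedges $(z,w)$ in $P$ with $k(z,w)>0$. By Lemma~\ref{lem:alt}, at most one order of each nonedge has this property. For the second term, a red edge $(y,z)$ extends to a set of vertices $w$ of density at most $a_z$. By~\eqref{eq:pair}, this term gives at most the integral of $J$ over the ordered red edges in $P$. The total is at most $D+(s_+/2)\int_Pa_y\,dy$. Hence
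\begin{equation}\label{eq:O}
O(x)\le\int_Ut\Bigl(p-\frac{s_+}2-t\Bigr)+\frac{s_+p}8 .
\end{equation}
If $s\le0$, the right side is at most $\rho p^2/4\le p/16$. If $s>0$, the integrand increases on $[0,1/4]$, and the right side is at most $\rho/16+s/8=p/16$.

Now suppose equality holds in the lemma. Then $s\ge0$, $t$ is identically $1/4$, and $r(y)\in\{1/4,1/2\}$ for all $y\in P$. If $s=0$, then $\int_Pa_y\,dy=0$, and the assertions follow. It remains to exclude $s>0$. In that case~\eqref{eq:charge} and~\eqref{eq:pair} are equalities wherever they were used, and every nonedge in $P$ has $k>0$ in one order.

Let $L$ consist of the vertices of $P$ with no red neighbour in $P$. By Lemma~\ref{lem:peel}, $|L|\ge1/4$. Take $w\in L$. Since $r(w)\le\rho<1/2$, we have $r(w)=1/4\le\rho$ and $b(w)=1/2$. Thus $a_w=|M(w)\cap P|=s$, and $M(u)\subseteq B(w)$ for all $u\in R(w)$. Any $z\in M(w)\cap P$ therefore has $A_z\subseteq A_w$, so that $q=a_z\ge s$. As $k(w,z)=0$, there is $y\in R(z)\cap B(w)$.

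For any such $y$, equality in~\eqref{eq:charge} gives $\varphi(y,z)<1$. Equality in~\eqref{eq:pair} then gives $a_y=a_z=:a$. With $J=J(y,z)$, we have
\[
1=\frac ak+\frac Ja\ge\frac a{a+J}+\frac Ja=1+\frac{J^2}{a(a+J)}.
\]
Hence $J=0$, $k=a$ and $\lambda=0$. It follows that $R(y)\cap P\subseteq M(w)$, so $0<|R(y)\cap P|\le s$. Now $r(y)=1/4-s+a+|R(y)\cap P|$ exceeds $1/4$ and so equals $1/2$. This forces $a=1/4$. Since $\rho+k\le r(z)\le1/2$, we get $\rho=s=1/4$.

The sets $L$, $M(w)\cap P$ and $R(z)\cap B(w)$ are disjoint and have density at least $1/4$ each, so they fill $P$. All their vertices $v$ have $A_v=\varnothing$. This contradicts $t=1/4$.
\end{proof}

\subsection{The structural trichotomy}

\begin{theorem}\label{thm:tri}
The limit $\bH$ has exactly two components. After a possible exchange of colours, it has one of the following forms, up to density zero.
\begin{enumerate}[label=\textup{(\Roman*)}]
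\item There are parts $A_0,A_1,A_2,A_3$ of density $1/4$. Apart from triples inside $A_0$, the nonedges are the triples of types $A_0A_iA_i$ and $A_1A_2A_3$. An edge is red precisely when it meets $A_0$.
\item There are parts $A,W,Q_1,Q_2$ of density $1/4$. Apart from triples inside $A$, the nonedges are the triples of types $AWW$, $AQ_1Q_2$ and $WQ_iQ_i$. An edge is blue precisely when it meets $W$ and avoids $A$.
\item There are parts $P,U$ of density $1/2$, and all triples of types $PPP$ and $PUU$ are edges. Each $u\in U$ has a balanced sign function $\sigma_u\colon P\to\{\pm1\}$, and $uyy'$ is an edge precisely when $\sigma_u(y)\ne\sigma_u(y')$. Each pair in $P$ is separated in this way by half of $U$. An edge is blue precisely when it lies in $P$.
\end{enumerate}
Both components contain $K_5$, except for the red component in \textup{(I)} when $A_0$ contains no edge.
\end{theorem}

\begin{lemma}\label{lem:degenerate}
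If $U$ and $W$ are both nonempty in the link of some vertex $x$, then $\bH$ has form \textup{(I)} or \textup{(II)}, and it has exactly two components.
\end{lemma}

\begin{proof}
The link has no edge between $U$ and $W$, so $|U|,|W|\le1/4$. We first show that, after a possible exchange of colours,
\begin{equation}\label{eq:stepA}
|U|=1/4,\text{ and some blue link edge }yy'\text{ in }P\text{ has }U\subseteq R(y)\cap R(y').
\end{equation}
If $|U|=|W|=1/4$, then $P$ is completely joined to $U$ and $W$, and any link edge in $P$ will do. So assume $\beta=1/4-|W|>0$. By Lemma~\ref{lem:peel}, the set $L$ of vertices of $P$ with no red neighbour in $P$ is nonempty. Each $y\in L$ has $R(y)=U$, $|U|=1/4$ and $b(y)=1/2$. Thus $M(u)\subseteq B(y)$ for all $u\in U$. Consequently $G=\{v\in P:U\subseteq R(v)\}$ contains $L\cup M(y)$.

Suppose $G$ spans no blue edge. Then $G=M(y)$, and $Z=P\setminus G$ has density $1/2-|W|$. Each vertex of $G$ has blue degree at least $\beta$ into $Z$. For $z\in Z$, the pair $yz$ is blue and $U\cup Z\subseteq B(z)\cup M(z)\cup T(yz)$. So $z$ also has blue degree at least $\beta$ into $Z$. Lemma~\ref{lem:peel}, applied to $P\setminus L$, now gives a vertex of $P\setminus L$ with no red neighbour in $P$. This contradiction proves~\eqref{eq:stepA}.

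Fix $u\in U$ and $w\in W$. Then $M(yy')=M(xw)=U$. Let $x'$ be a twin of $x$ over any tuple containing $y,y',u,w$. We claim that $x'\in W$. We have $M(x'w)=M(yy')=U$, and $x'\notin U$ because $x'yy'$ is an edge. So $xx'w$ is a blue edge, and $R(xx')\subseteq U$ by~\eqref{eq:rule}. If $xx'$ were mixed, then $R(xx')=U$ and $b(xx')=1/2$. The sets $M(xu)$ and $M(x'u)$ would be disjoint, although both contain $w$. Thus $x'\in W$ and $M(xx')=U$.

If the link had a red edge $zv$ in $P$, we could include $z,v$ in the tuple. Then $xx'zv$ would be a tetrahedron with both colours. So the link induces a blue graph $\Gamma$ on $P$. Every $y\in P$ has $R(y)=U$ and $b(y)=1/2$. By~\eqref{eq:rule}, $|W|=|\Gamma(y)|=1/4$ and
\[
M(xu)=W,\qquad M(yu)=\Gamma(y),\qquad M(yz)=U\qquad(u\in U,\ y\in P,\ z\in\Gamma(y)).
\]

We determine the remaining pairs. Let $u\in U$ and $y\in P$. The tetrahedra $xyuu'$ and $yy'uu'$, with $u'\in U$ and $y'\in P\setminus\Gamma(y)$, show that $R(yu)$ contains $U\cup(P\setminus\Gamma(y))$. It also contains a positive density of twins of $x$, which lie in $W$. Hence $r(yu)>1/2$, and $yu$ is pure red. In particular, all triples of type $WPU$ are red edges.

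For $w,w'\in W$, choose $y\in P\setminus M(ww')$. The tetrahedron $xww'y$ is blue, so $M(ww')=U$. It follows that $M(wu)=W$, and that all triples of type $WWP$ are blue edges. Finally, let $yy'$ be a nonedge of $\Gamma$. An edge $wyy'$ with $w\in W$ would lie in a red tetrahedron with a vertex of $U$, and in a blue tetrahedron with a twin of $w$. Thus $M(yy')=W$.

This determines all triples outside $U$. The edges meeting $U$ lie in one component, as do the edges meeting $W$ but not $U$. The set $P$ is complete. It is joined to the first component if $\Gamma$ has an independent triple, and to the second if $\Gamma$ has a triangle. Hence $\Gamma$ or its complement is triangle-free. A triangle-free graph on $P$ in which all degrees are $|P|/2$ is complete bipartite. If this graph is $\Gamma$ we obtain (II), and otherwise we obtain (I).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
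By Lemma~\ref{lem:degenerate}, we may assume that $U$ or $W$ is empty in every link. Some pair is mixed, since otherwise all links would be monochromatic and only one colour would occur. By~\eqref{eq:global}, equality holds in Lemma~\ref{lem:link}, or in its version with the colours exchanged, at every vertex that lies in a mixed pair. Fix such a vertex $x$, say with $W=\varnothing$.

Its link is complete on $P$, and each vertex of $P$ has red degree $0$ or $1/4$ inside $P$. Let $L$ and $D$ be the two corresponding sets. Suppose $D\ne\varnothing$. Since $|L|\ge1/4$ by Lemma~\ref{lem:peel}, the set $D$ is a red clique of density $1/4$. For $y\in D$ and $w\in L$, we have $r(y)=1/2$ and hence $M(w)=U\setminus M(y)$. So $U$ splits into $U_1,U_2$, with $M(y)=U_1$ and $M(w)=U_2$ for all such $y,w$. The sets $T$ now give
\[
M(ww')=U_1,\qquad M(wy)=D,\qquad M(uw)=L\qquad(w,w'\in L,\ y\in D,\ u\in U_1).
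\]
We have $P\subseteq B(ww')$, and $ww'y$ forms a tetrahedron with each vertex of $U_2$. So $ww'$ is pure blue.

We show that $uw$ is pure red. The tetrahedra $xwuu'$ give $U_1\subseteq R(uw)$. A twin of $x$ over $u,w,w',y$ avoids the three displayed sets, so it lies in $U_2$. It also lies in $R(uw)\cap M(uy)$. Since such twins have positive density, some $u'\in U_1$ lies outside $M(uy)$. Then $wyuu'$ is a red tetrahedron. Thus $R(uw)$ contains $U_1\cup D$ and a positive density of $U_2$, so $r(uw)>1/2$. The link of $w$ therefore has pure vertices of both colours, contrary to our assumption.

Hence $D=\varnothing$, and $P$ is a blue clique in the link of $x$. The same description applies to the link of each $y\in P$, where the clique must be $B(xy)=P$. So all triples inside $P$ are blue edges. Moreover, each pair $yu$ with $u\in U$ is pure red, and $M(yu)$ is a half of $P$. The link of $u$ on $P$ is thus triangle-free with all degrees $|P|/2$, and so it is complete bipartite. An edge inside $U$ forms a red tetrahedron with any vertex of $P$. This proves (III).

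Suppose there are at least three components. Give any one of them a colour of its own. Only (III) can occur, and the chosen component must be the one that is complete on a set of density $1/2$. Three such sets cannot have pairwise intersections of density zero. So there are two components.

A blue $K_5$ lies in $A_1$, $W$ or $P$. In (I), an edge inside $A_0$ forms a red $K_5$ with a vertex of $A_1$ and a vertex of $A_2$. In (II), the set $Q_1$ contains a red $K_5$. In (III), take $y,y',y''\in P$. Each $u\in U$ separates none or two of their pairs. Hence $R(yy')$ and $R(yy'')$ have intersection of density $1/8$ and union of density $3/8$. Two vertices of the intersection form an edge with some vertex of the union. This edge forms a red $K_5$ with $y,y'$ or with $y,y''$.
\end{proof}

\section{Absorption and the nonextremal case}\label{sec:absorb}

We first name two \emph{main classes} $\cC_R$ and $\cC_B$. If $\bH$ has one component, it contains $K_5$ by (S3) and the bound of~\cite{BCL}. By Lemma~\ref{lem:K5} there is only one class, and we call it both $\cC_R$ and $\cC_B$.

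Otherwise Theorem~\ref{thm:tri} applies. Its parts, and the signs in (III), are determined by the sets $M$ through the vertices of a suitable finite tuple. Sampling such a tuple in $H$ gives parts and signs for which all but $o(n^3)$ triples agree with the description in the theorem. We add them to the labels. The blue ordered edges form one class $\cC_B$. If the red component contains $K_5$, the red ordered edges form one class $\cC_R$. In the remaining case of (I), they form two classes, arising from the cyclic orders $A_0A_iA_0A_j$ and $A_0A_0A_iA_j$. We then let $\cC_R$ be the first.

In all cases, every tetrahedron of $\bH$ has a cyclic order whose consecutive triples lie in a main class. Every class of $\bH$ is closed under reversal. After moving $o(n^3)$ ordered edges, the classes of $H$ are also closed under reversal. A \emph{crossing} is a squared path whose first triple is attached backward to $\cC_R$ and whose last triple is attached forward to $\cC_B$.

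\begin{proposition}\label{prop:cycle}
If $\bH$ has one component, or if $H$ has two disjoint crossings of bounded length, then $H$ has a squared Hamilton cycle for large $n$.
\end{proposition}

Call a squared path \emph{proper} if its end triples are good and lie in the same main class. An \emph{absorber} for $v$ is a family of disjoint proper paths avoiding $v$ that can be replaced by disjoint squared paths with the same end triples, covering the same vertices and $v$.

\begin{lemma}\label{lem:absorb}
There are $t_0,\zeta>0$ such that every vertex of $H$ has at least $\zeta n^t$ absorbers on $t$ vertices, for some $t\le t_0$.
\end{lemma}

\begin{proof}
By (S2) and (S3), it suffices to find an absorber of generic vertices in a limit rooted at $v$. Primes denote twins, and we use twins to keep different paths disjoint.

If $u,v\in K(abc)$, then $v$ can replace $u$ in the squared path $a,b,c,u,a',b',c'$. Choose generic $a,b,c,u$ with this property, and order $a,b,c$ so that the path is proper. It remains to absorb the generic vertex $u$.

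Suppose $u$ lies in a component containing $K_5$. Move a tetrahedron through $u$ into this $K_5$ by single replacements, and follow the position of $u$. Each change in that position gives a proper path as above, in which one vertex replaces the next. The last vertex $u^*$ lies in a copy $abcdu^*$ of $K_5$. It can be inserted in the middle of $b,c,d,a,b',c'$.

Otherwise we are in (I) and $u\in A_0$. Take $y_i\in A_i$ and $z_1,z_2,z_3\in A_0$. The proper path $y_1,z_1,y_2,z_2,y_1',z_3$ can be replaced by
\[
y_1,z_1,y_2,u,y_3,z_2,y_1',z_3 .
\]
We obtain $y_3$ by removing it from the middle of a seven-vertex path inside $A_3$.
\end{proof}

\begin{lemma}\label{lem:cover}
Fix $\varepsilon>0$ and $m\ge2$. For large $n$, every $V'\subseteq V(H)$ with $|V'|\ge0.999n$ contains disjoint proper paths on $4m$ vertices that cover all but $2\varepsilon n$ of its vertices.
\end{lemma}

\begin{proof}
We may assume $\varepsilon<0.1$. Put $N=|V'|$. All but $o(n^4)$ tetrahedra have a cyclic order whose four consecutive triples are good and lie in one main class. Apply the weak regularity lemma~\cite{Chung} to the $4$-graph of these tetrahedra on $V'$, with parameters much smaller than $\varepsilon$. We claim that the reduced $4$-graph has a fractional matching covering a proportion at least $1-\varepsilon$ of its vertices.

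Otherwise, linear programming duality gives nonnegative weights on $V'$ with mean less than $1/4-\varepsilon/5$ such that all but $\varepsilon'N^4$ tetrahedra have weight at least one. Here $\varepsilon'$ is as small as we wish in terms of $\varepsilon$. Order $V'$ by increasing weight, and let $q(\theta)$ be the weight at position $\lceil\theta N\rceil$. Put $\alpha=q(\varepsilon/2)$. The bound on the mean gives $\alpha<1/4$, so we may set $z=(q-\alpha)/(1-4\alpha)$.

Each pair lies in at most $0.251N$ nonedges. Hence there are $\Omega(\varepsilon^2N^4)$ tetrahedra with two vertices among the first $\varepsilon N/2$, a third among the first $0.26N$, and a fourth among the first $0.76N$. Thus $z(0.26)+z(0.76)\ge1$. The first $0.7N$ vertices have edge density above $0.64$. By~\cite{CL} and supersaturation, they span $\Omega(N^4)$ tetrahedra, so $z(0.7)\ge1/4$. Consequently
\[
\int_{\varepsilon/2}^1z\ge0.44\,z(0.26)+0.06\,z(0.7)+0.24\,z(0.76)>\frac14 .
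\]
The mean weight is then at least $\alpha(1-\varepsilon/2)+(1-4\alpha)/4\ge1/4-\varepsilon/8$, a contradiction.

Use the fractional matching to assign to each dense regular quadruple a number of vertices to be covered in each of its clusters. As long as a small fixed proportion of these four clusters is unused, the unused vertices span $\Omega(n^4)$ of our tetrahedra. A constant proportion have the same cyclic order of clusters and the same main class. By a theorem of Erd\H os~\cite{Erd}, they contain a complete $4$-partite $4$-graph with parts of size $m$. This gives a proper path with $m$ vertices in each of the four clusters. Choosing such paths greedily proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Choose $\eta>0$ small in terms of $\ell,\xi,t_0,\zeta$. Reserve the two crossings, if they are needed. For each $t\le t_0$, select every ordered $t$-tuple of vertices independently with probability $\eta n^{1-t}$. The expected number of intersecting selected pairs is $O(\eta^2n)$. Delete the tuples that meet another selected tuple or a crossing, and those that are not absorbers. By Chernoff's and Markov's inequalities, we may assume that $O(\eta n)$ disjoint absorbers remain, including $\Omega(\eta n)$ for each vertex. Using Lemma~\ref{lem:connect}(iii) greedily, join their paths into at most one path for each main class. This uses $O(\eta n)$ vertices.

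Choose $\varepsilon$ much smaller than $\eta$, and put each unused vertex into a reservoir with probability $\varepsilon$. By Azuma's inequality, we may assume that the reservoir has at most $2\varepsilon n$ vertices and contains the further vertices of at least $\xi\varepsilon^jn^j/4$ of the paths in Lemma~\ref{lem:connect}(iii), for each $e,f$. Apply Lemma~\ref{lem:cover} to the remaining vertices, with $m$ so large that $n/m$ disjoint connections can be made greedily through the reservoir.

If there is one class, join all paths cyclically. Otherwise join, in order, the paths of $\cC_R$, the first crossing, the paths of $\cC_B$, and the reverse of the second crossing. The resulting squared cycle misses at most $4\varepsilon n$ vertices. Insert each of them using a different absorber.
\end{proof}

\section{Squared Hamilton cycles near the three barriers}\label{sec:barriers}

By Proposition~\ref{prop:cycle}, our counterexamples have a limit of form (I), (II) or (III), and they have no two disjoint crossings of bounded length.

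\subsection{Crossings and switches}

\begin{lemma}\label{lem:exact}
There are a set $X$ of bounded size and a red--blue colouring of $H-X$ in which every tetrahedron is monochromatic. It agrees with Theorem~\ref{thm:tri} on all but $o(n^3)$ edges.
\end{lemma}

\begin{proof}
For distinct classes $\cC,\cC'$, take a maximum family of disjoint squared paths on three or four vertices, attached backward to $\cC$ and forward to $\cC'$. Its size is symmetric in $\cC,\cC'$, by reversal. We may assume that it is bounded or tends to infinity. In the second case join $\cC$ and $\cC'$ in an auxiliary graph $F$. Let $X$ be the set of vertices in the bounded families.

A path from $\cC_R$ to $\cC_B$ in $F$ would give two disjoint crossings of bounded length, by Lemma~\ref{lem:connect}(iii). So there is no such path. By maximality, all classes to which an ordered edge of $H-X$ is attached lie in one component of $F$. This component of $F$ does not change along an arc of $H-X$.

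By Lemma~\ref{lem:connect}(iii), the good members of $\cC_B$ avoiding $X$ lie in one component of $H-X$. Colour it blue, and colour all other edges red. The blue component contains $K_5$. By Lemma~\ref{lem:K5}, none of its ordered edges is attached to $\cC_R$. Every red edge of $\bH$ has an ordering in $\cC_R$, so the colouring has the stated agreement.
\end{proof}

Call $v\in X$ a \emph{switch} if there are $\Omega(n^4)$ tuples $(p,q,z,w)$ such that $pqz$ is red, $pqw$ is blue, and $v\in K(pqz)\cap K(pqw)$. We may assume that every other vertex of $X$ has $o(n^4)$ such tuples. Let $\kappa$ be the number of switches.

In the limit rooted at a switch $v$, such a tuple and twins $p',q'$ give the squared path
\[
p,z,q,v,p',w,q'.
\]
It starts in $\cC_R$ and ends in $\cC_B$. In case (I), this uses that $p,q$ lie in two of $A_1,A_2,A_3$ and $z\in A_0$. So each switch is the middle vertex of $\Omega(n^6)$ crossings on seven vertices. Two switches would give disjoint crossings, and therefore
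\begin{equation}\label{eq:kappa}
\kappa\le1.
\end{equation}

We shall prove $n-\kappa\le4\mu+3$ for each barrier. Call a triple \emph{faulty} if it meets $X$, or if its presence or colour disagrees with Theorem~\ref{thm:tri}. Choose $\varepsilon_n\to0$ so slowly that all but $o(n)$ vertices lie in at most $\varepsilon_n^2n^2$ faulty triples. Call these vertices \emph{typical}. A pair is \emph{typical} if it lies in at most $\varepsilon_nn$ faulty triples. A typical vertex lies in at most $2\varepsilon_nn$ other pairs. In a rooted limit, no triple consisting of a typical root and two generic vertices is faulty. The same holds for a typical pair of roots and one generic vertex.

The arguments below examine the link of an arbitrary root $v\notin X$, and $M(p)$ denotes $M(vp)$. They also apply to $v\in X$ that is not a switch, provided all other vertices are generic. Indeed, for such $v$ and an edge $vpq$, all triples $pqk$ with $k\in K(vpq)$ have one colour. Giving $vpq$ this colour makes every tetrahedron monochromatic.

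\subsection{The four-part barriers}

\begin{lemma}\label{lem:I}
In case \textup{(I)}, $n-\kappa\le4\mu+3$ for large $n$.
\end{lemma}

\begin{proof}
A \emph{frame} consists of distinct vertices $a_0\in A_0$ and $a_i,a_i'\in A_i$ for $i=1,2,3$, with all vertices and pairs typical and no faulty triple. Almost all choices of seven such vertices form a frame. Put
\[
c(v)=\sum_{i=1}^3\Bigl(\one[v\in M(a_0a_i)]+\tfrac13\one[v\in M(a_ia_i')]+\one[v=a_i]\Bigr).
\]
Then $\sum_vc(v)\le4\mu+3$, and $c(v)\ge1$ on the frame. We claim that, in a rooted limit, $c(v)<1$ for one frame implies that the mean of $c(v)$ over all frames is at least $5/3$. It follows that this mean is at least $1$ for every $v\notin X$ when $n$ is large. It is at least $1-o(1)$ for every vertex of $X$ other than a switch. Summing over $v$ then proves the lemma.

So suppose $c(v)<1$. Then all three triples $va_0a_i$ are edges, and so is some $va_ia_i'$. Throughout, $\{i,j,k\}=\{1,2,3\}$. Let $p\in A_i$ be a frame vertex or a generic vertex, and let $z\in A_j$ be generic. If $vpz$ is red, then $M(p)$ and $M(z)$ partition $A_i\cup A_j$. If $vpz$ is blue, then $A_0\subseteq M(p)\cup M(z)$. If $va_iz$ is blue, then also $z\in M(a_0)$, because $a_0a_iz$ is red.

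First we show that $M(a_i)=A_i$ for some $i$. Suppose $M(a_i)\ne A_i$. If $a_i$ has no red neighbour in $A_j\cup A_k$, then $M(a_i)$ and $M(a_0)$ partition $A_j\cup A_k$. If it has a red neighbour in $A_j$, then $M(a_i)$ is a half of $A_i\cup A_j$. It then has no red neighbour in $A_k$, so all of $A_k$ is blue to it and $M(a_0)=A_k$. In either case $M(a_0)$ has density $1/4$ and lies in $A_j\cup A_k$. This cannot hold for all three values of $i$.

Call a generic $z\in A_j$ \emph{closed} if $M(z)=A_j$, and \emph{open} if $M(z)=A_0$. If $p\in A_i$ has $M(p)=A_i$, the rules above make every generic vertex of $A_j\cup A_k$ closed or open. The two kinds cannot occur in the same part, since nonadjacency is symmetric. At most one part is open, since every open part lies in $M(u)$ for generic $u\in A_0$. Hence $A_j$ or $A_k$ is closed. Taking $p$ in that part shows that $A_i$ is also closed or open.

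If one part is open, the mean of $c(v)$ is at least $1+2/3$, as claimed. Suppose all three are closed. Then no blue link edge joins two generic vertices outside $A_0$. For an edge $va_ia_i'$, choose a generic $z\in K(va_ia_i')$ and then a generic $z'\in K(va_iz)$. Both tetrahedra are blue, because $a_ia_i'z$ is blue. So $z,z'\notin A_0$ and $vzz'$ is blue, a contradiction.
\end{proof}

\begin{lemma}\label{lem:II}
In case \textup{(II)}, $n-\kappa\le4\mu+3$ for large $n$.
\end{lemma}

\begin{proof}
Choose $x\in W$, $y\in Q_1$, $z\in Q_2$ and $u\in A$ uniformly, subject to all vertices and pairs being typical and no triple being faulty. We claim that every $v\notin X\cup\{x,y,z\}$ lies in
\[
M(xy)\cup M(xz)\cup M(yz)\cup M(xu).
\]
The same argument shows this with probability $1-o(1)$ for each vertex of $X$ other than a switch, and the lemma follows.

Suppose $v$ lies in none of the four sets. Then $v\ne u$, since $u\in M(yz)$. Pass to the rooted limit. The tetrahedron $vxyz$ is blue. Since $yz$ forms red edges with $Q_1\cup Q_2$, the sets $M(y)$ and $M(z)$ partition $Q_1\cup Q_2$. Since $xy$ forms red edges with $A$, we have $A\subseteq M(x)\cup M(y)$. Hence $M(x)=A$.

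Take a generic $k\in K(vxu)$. It lies outside $M(x)=A$ and outside $M(xu)=W$, say in $Q_1$. As $xuk$ is red, so is $vxk$. The pair $xk$ forms blue edges with $W\cup Q_2$, so this set lies in $M(x)\cup M(k)$. Then $|M(k)|\ge1/2$, a contradiction.
\end{proof}

\subsection{The Hadamard barrier and completion of the proof}

\begin{lemma}\label{lem:III}
In case \textup{(III)}, $n-\kappa\le4\mu+3$ for large $n$.
\end{lemma}

\begin{proof}
Let $P_0$ be the set of typical vertices of $P$, and put $\Sep(y,y')=\{u\in U:\sigma_u(y)\ne\sigma_u(y')\}$. In any rooted limit, every set $S\subseteq P$ defined from a tuple satisfies
\[
\int_U\Bigl(\int_S\sigma_u\Bigr)^2du=\int_S\int_S\int_U\sigma_u(z)\sigma_u(z')\,du\,dz\,dz'=0.
\]
Thus every generic $u\in U$ outside the tuple splits $S$ evenly.

Take any two vertices $y,y'\in P_0$ as roots. An edge $yy'z$ with generic $z$ forms a tetrahedron with a twin of $z$. It is therefore blue if $z\in P$ and red if $z\in U$. Suppose $yy'u$ is an edge for a generic $u\in U\setminus\Sep(y,y')$. Then the side of $u$ opposite to $y,y'$ lies in $M(yy')$. Even splitting gives $|M(yy')|\ge1/2$, which is impossible. Hence $U\setminus\Sep(y,y')\subseteq M(yy')$ in the limit. Uniformly for distinct $y,y'\in P_0$ in $H$, this gives
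\begin{equation}\label{eq:corr}
\sum_{u\in U}\sigma_u(y)\sigma_u(y')\le-2|M(yy')\cap P|+o(n).
\end{equation}
Call a pair in $P_0$ \emph{regular} if $|M(yy')\cap P|\le\varepsilon_n'n$. Here $\varepsilon_n'\to0$ so slowly that $\varepsilon_n'n$ dominates $\varepsilon_nn$, the number of atypical vertices, and the error in~\eqref{eq:corr}. Almost all pairs are regular. In a rooted limit, a regular pair forms blue edges with all generic vertices of $P$.

Call $v\notin X$ \emph{splitting} if $vyy'$ is red for some regular pair $yy'$. We determine its link in the rooted limit. For a regular pair $p,q$, including any pair of a root in $P_0$ and a generic vertex of $P$, there are two rules. If $vpq$ is red, then $M(p)$ and $M(q)$ partition $P$. If $vpq$ is blue and $q$ is generic, then $\Sep(p,q)\subseteq M(p)\cup M(q)$, where $|\Sep(p,q)|\ge1/4$.

In particular, $M(y)$ and $M(y')$ partition $P$. Suppose $y$ has a generic blue neighbour in $P$. Choose a generic $u\in\Sep(y,y')$. By even splitting, $y$ has a blue neighbour $z\in P$ on its own side of $u$, and $y'$ has a neighbour $z'\in P$ on its own side. We have $M(z)=\Sep(y,z)$, while $M(z')$ lies in $P$ or equals $\Sep(y',z')$. So $vzz'u$ is a tetrahedron, and it is red. This forces $M(z)\subseteq P$, a contradiction.

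Thus all neighbours of $y$ and $y'$ in $P$ are red. By the two rules, the link of $v$ on generic vertices of $P$ is a red complete bipartite graph with sides $M(y)$ and $M(y')$. In particular, $v\notin P_0$.

Let $y_1\in P_0$ be a further root. If all its generic neighbours $z\in P$ were blue, then $M(y_1)=\Sep(y_1,z)$ for each of them. Every generic $z\in P$ would then be such a neighbour, and no $u$ would separate two generic vertices. Hence $y_1$ has a red neighbour, and $M(y_1)$ is one of the two sides. All its neighbours in $P$ are then red. If a regular pair $y_1y_2$ has $M(y_1)=M(y_2)$, then $vy_1y_2$ is a nonedge. Otherwise it would form a tetrahedron of both colours with a vertex of the other side.

Return to $H$, and let $U^*$ be the set of splitting vertices. For large $n$, we have obtained for each $v\in U^*$ a function $\tau_v\colon P_0\to\{\pm1\}$, recording the side that is within $o(n)$ of $M(vy)$. On regular pairs it satisfies
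\begin{equation}\label{eq:tau}
\one[vyy'\text{ is red}]-\one[v\in M(yy')]\le-\tau_v(y)\tau_v(y').
\end{equation}
The set $U^*$ contains every typical vertex of $U$ and no typical vertex of $P$. For typical $u\in U$, we may choose the signs so that $\tau_u(y)=\sigma_u(y)$ whenever the pair $uy$ is typical. By~\eqref{eq:corr} and the choice of $\varepsilon_n'$, every irregular pair in $P_0$ therefore has $\sum_{v\in U^*}\tau_v(y)\tau_v(y')\le0$. Summing over ordered pairs, we obtain
\[
-\sum_{yy'\text{ regular}}\ \sum_{v\in U^*}\tau_v(y)\tau_v(y')
\le\sum_{v\in U^*}\Bigl(|P_0|-\Bigl(\sum_{y\in P_0}\tau_v(y)\Bigr)^2\Bigr)\le|U^*||P_0|.
\]
Both $U^*$ and $P_0$ have size $(1/2+o(1))n$. For a uniform regular pair, the left side of~\eqref{eq:tau}, summed over all $v\notin X$, thus has mean at most $1+o(1)$.

Choose such a pair $yy'$, and then a uniform vertex $u$ with $yy'u$ red. Put
\[
c(v)=2\cdot\one[v\in M(yy')]+\one[v\in M(yu)]+\one[v\in M(y'u)]+\one[v\in\{y,y'\}].
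\]
Then $\sum_vc(v)\le4\mu+2$. If $vyy'$ is blue, then $v\in M(yu)\cup M(y'u)$. So for $v\notin X$,
\[
c(v)\ge1+\one[v\in M(yy')]-\one[vyy'\text{ is red}].
\]
Hence $\sum_{v\notin X}c(v)$ has mean at least $n-|X|-1-o(1)$. For a vertex of $X$ other than a switch, the same lower bound on $c(v)$ holds in the limit. Its link on $P$ either has no red edge or is balanced complete bipartite, so $c(v)$ has mean at least $1-o(1)$. Altogether, $n-\kappa-1-o(1)\le4\mu+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the sequence of counterexamples fixed in Section~\ref{sec:tools}. By Proposition~\ref{prop:cycle} and Theorem~\ref{thm:tri}, its limit has form (I), (II) or (III). Lemmas~\ref{lem:I}, \ref{lem:II} and~\ref{lem:III} give $\kappa\ge n-4\mu-3$ in each case. By~\eqref{eq:mu}, this yields $\kappa\ge2$, contrary to~\eqref{eq:kappa}.
\end{proof}

\begin{remark}
Because the proof passes to limits, it gives no explicit lower bound on $n$. The small orders, and the classification of the $3$-graphs of minimum codegree $\lfloor3n/4\rfloor-1$ without a squared Hamilton cycle, are not treated here.
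\end{remark}

\end{document}
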